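\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE CONVERGENCE}
\centerline{\bf OF THE J-FLOW}
\bigskip
\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} A theorem of Weinkove states that the J-flow on a compact K\"ahler manifold converges to a critical metric when $nc\chi_0-(n-1)\omega>0$. We give a short and complete proof. The main step is the zero order estimate, for which earlier proofs use an iteration scheme or the Alexandrov--Bakelman--Pucci inequality. Here it follows from two applications of Green's formula for the fixed metric $\omega$.

\section{Introduction}

The J-flow deforms one K\"ahler metric within its class so as to make the trace of a second one constant. Donaldson \cite{D} arrived at it from a moment map, and Chen \cite{C1} from his study of the Mabuchi energy. Chen \cite{C2} also showed that it never becomes singular in finite time.

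Let $\omega$ and $\chi_0$ be K\"ahler forms on a compact connected complex manifold $M$ of dimension $n$. Put
$$\chi_\phi=\chi_0+\frac{\sqrt{-1}}{2}\partial\dbar\phi,\qquad
c=\frac{\int_M\omega\wedge\chi_0^{n-1}}{\int_M\chi_0^n}.$$
A family of smooth functions $\phi=\phi_t$ with $\chi_\phi>0$ solves the J-flow if
\begin{equation}\label{Jflow}
\frac{\partial\phi}{\partial t}=c-\frac{\omega\wedge\chi_\phi^{n-1}}{\chi_\phi^n},\qquad \phi_0=0.
\end{equation}
A K\"ahler form $\chi\in[\chi_0]$ is called critical if $\omega\wedge\chi^{n-1}=c\chi^n$. We give a simpler proof of the following result of Weinkove \cite{W2}, who had earlier treated surfaces in \cite{W1}.

\bigskip
\noindent
{\bf Main Theorem.} {\it Assume that
$$nc\chi_0-(n-1)\omega>0.$$
Then the solution of (\ref{Jflow}) exists for all $t\ge0$ and converges in $C^\infty$, as $t\to\infty$, to the potential of a smooth critical metric.}
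\bigskip

By the work of Chen \cite{C1}, this bounds the Mabuchi energy from below on an explicit open set of K\"ahler classes when $c_1(M)<0$; see \cite{W2}. Song and Weinkove \cite{SW} later found the necessary and sufficient condition for convergence. Our proof also works under their condition, as we explain in a final remark.

The maximum principle bounds $\chi_\phi$ in terms of $\phi-\inf\phi$, so the problem is to bound $\phi$. In \cite{W1,W2,SW} this is done by a Moser iteration for an exponential of $\phi$, together with Tian's exponential integrability theorem \cite{T}. Tosatti and Weinkove \cite{TW} showed that Tian's theorem can be avoided. They use the iteration to prove that $\phi$ is close to its minimum on a set of definite measure, and then an $L^1$ bound suffices. Following B\l ocki \cite{B}, Sz\'ekelyhidi \cite{Sz} obtained such a set from the Alexandrov--Bakelman--Pucci inequality, and Phong and T\^o \cite{PT} treated flows by its parabolic version; see \cite{FZ} for a recent use of this method. One can also first construct the critical metric by a continuity method and then use it as a barrier for the flow. This requires an elliptic zero order estimate, such as those of \cite{Su,Sz,GP}.

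We keep the strategy of \cite{B,TW}. Our observation is that the set of definite measure comes directly from Green's formula. If $v=\phi-\inf\phi$, the second order estimate bounds the Laplacian of $(1-v)_+^3$ from below. This function has maximum $1$, so its support cannot be small. The resulting Lemma \ref{osc} is a linear statement about the fixed metric $\omega$, with a proof of a few lines. It involves no iteration, contact set, auxiliary equation or pluripotential theory, and it does not depend on the exponential form of the second order estimate. Truncation is of course a classical device, but we have not seen it used in this way for the J-flow.

The other steps are short versions of known arguments, which we credit and prove as they occur. We quote only general facts from analysis: short-time existence, the maximum principle, the Green's function and Poincar\'e inequality of $\omega$, and the Evans--Krylov and Schauder estimates. As in the earlier proofs, the last two enter only after the flow has been shown to be uniformly parabolic.

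Sections 2 and 3 contain the second order and zero order estimates, and section 4 deduces convergence. The constants $A,C,C_0,C_1,\ldots$ are positive and are determined by $(M,\omega,\chi_0)$.

\section{Second order estimate}

Write $\chi=\chi_\phi$, $\omega=\frac{\sqrt{-1}}2g_{i\bar j}dz^i\wedge d\bar z^j$ and $\Lambda_\chi\omega=\chi^{i\bar j}g_{i\bar j}$. Replace $\omega$ by $\omega/(nc)$ and take $ct$ as the new time variable. The flow and the hypothesis become
\begin{equation}\label{flow}
\dot\phi=1-\Lambda_\chi\omega,\qquad \chi_0>(n-1)\omega,
\end{equation}
and we assume both from now on. By Stokes' theorem and the definition of $c$,
\begin{equation}\label{mean}
\int_M\dot\phi\,\chi^n=0.
\end{equation}
The linearization of the flow is $\partial_t-L$, where
$$L=h^{k\bar l}\partial_k\partial_{\bar l},\qquad h^{k\bar l}=\chi^{k\bar j}\chi^{i\bar l}g_{i\bar j}.$$
This is parabolic, so there is a unique smooth solution on a maximal interval $[0,T_{\max})$. Since $(\partial_t-L)\dot\phi=0$, the maximum principle gives $\Lambda_\chi\omega\le C_0:=\max_M\Lambda_{\chi_0}\omega$. Hence
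\begin{equation}\label{lower}
\chi\ge C_0^{-1}\omega.
\end{equation}

The following upper bound is Weinkove's \cite{W2}, and is modeled on the estimate of Aubin and Yau \cite{A1,Y}. We work with the largest eigenvalue, as in \cite[Section 3]{CS}, and complete the square as in \cite{SW}.

\begin{theorem}\label{C2}
For $T<T_{\max}$ let $m_T=\min_{M\times[0,T]}\phi$. There are constants $A$ and $C$, independent of $T$, such that
$$\chi\le Ce^{A(\phi-m_T)}\omega\qquad\text{on }M\times[0,T].$$
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ with $\chi_0\ge(n-1+2\epsilon)\omega$ and put $b=n-1+\epsilon$. Let $R>0$ bound the absolute values of the curvature components of $\omega$ in all unitary frames, and put $A=2R/\epsilon$.

Maximize $\log|\xi|^2_\chi-A\phi$ over $t\in[0,T]$ and all $\xi\in T^{1,0}M$ with $|\xi|_\omega=1$. Suppose that the maximum occurs at time $t_0$ and at a vector $\xi_0$ based at $x_0$. Take normal coordinates for $\omega$ at $x_0$ in which $\xi_0=\partial_1$ and $\chi(x_0,t_0)$ is diagonal, with entries $\lambda_1\ge\cdots\ge\lambda_n$. It is enough to show that $\lambda_1\le C$, since the maximum is then at most $\log C-Am_T$.

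This is clear if $t_0=0$, so let $t_0>0$. The function
$$Q=\log\chi_{1\bar1}-\log g_{1\bar1}-A\phi,$$
defined near $x_0$ for $t\le T$, is largest at $(x_0,t_0)$. We compute at that point, where $L=\sum_i\lambda_i^{-2}\partial_i\partial_{\bar i}$ and $(\partial_t-L)Q\ge0$. Applying $\partial_1\partial_{\bar1}$ to the flow gives
$$\partial_t\chi_{1\bar1}
=\sum_i\frac{\partial_1\partial_{\bar1}\chi_{i\bar i}}{\lambda_i^2}
-\sum_{i,j}\frac{|\partial_1\chi_{i\bar j}|^2+|\partial_{\bar1}\chi_{i\bar j}|^2}{\lambda_i^2\lambda_j}
-\sum_i\frac{\partial_1\partial_{\bar1}g_{i\bar i}}{\lambda_i}.$$
In the middle sum keep only the terms $|\partial_1\chi_{i\bar1}|^2$. As $\chi$ is closed, $\partial_1\chi_{i\bar1}=\partial_i\chi_{1\bar1}$ and $\partial_1\partial_{\bar1}\chi_{i\bar i}=\partial_i\partial_{\bar i}\chi_{1\bar1}$. Dividing by $\lambda_1$, we find
$$(\partial_t-L)\log\chi_{1\bar1}\le\sum_i\frac{R}{\lambda_1\lambda_i}\le\sum_i\frac R{\lambda_i^2}.$$
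For the other two terms of $Q$ we have
$$L\log g_{1\bar1}\le\sum_i\frac R{\lambda_i^2},\qquad
(\partial_t-L)\phi=1+\sum_i\Big(\frac{(\chi_0)_{i\bar i}}{\lambda_i^2}-\frac2{\lambda_i}\Big).$$
Now $2R=A\epsilon$ and $(\chi_0)_{i\bar i}-\epsilon\ge b$. Using $bs^2-2s\ge-1/b$ for the terms with $i\ge2$, we obtain
\begin{equation}\label{square}
0\ge1+\sum_i\Big(\frac{(\chi_0)_{i\bar i}-\epsilon}{\lambda_i^2}-\frac2{\lambda_i}\Big)
\ge1-\frac{n-1}b-\frac2{\lambda_1}=\frac\epsilon b-\frac2{\lambda_1}.
\end{equation}
Thus $\lambda_1\le2b/\epsilon$.
\end{proof}

\section{Zero order estimate}

Let $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $d\mu=\omega^n/\int_M\omega^n$. The metric $\omega$ has a Green's function $G$, which we make nonnegative by adding a constant, such that
$$f(x)=\int_Mf\,d\mu-\int_MG(x,y)\,\Delta f(y)\,d\mu(y)\qquad\text{for }f\in C^2(M).$$
It is bounded by a multiple of $d(x,y)^{2-2n}$, or of $1+|\log d(x,y)|$ if $n=1$; see \cite[Theorem 4.13]{A2}. Therefore $\Gamma=\sup_x\|G(x,\cdot)\|_{L^{(n+1)/n}(\mu)}$ is finite. For an open set $U$ and a constant $K\ge0$, H\"older's inequality shows that
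\begin{equation}\label{green}
\Delta f\ge-K\mathbf 1_U\quad\Longrightarrow\quad
\max_Mf\le\int_Mf\,d\mu+\Gamma K\mu(U)^{1/(n+1)}.
\end{equation}

\begin{theorem}\label{C0}
The function $\phi$ is bounded on $M\times[0,T_{\max})$.
\end{theorem}

\begin{proof}
We need two lemmas. The first does not involve the flow.

\begin{lemma}\label{osc}
Let $v\in C^2(M)$ have minimum $0$, and let $K\ge0$. If $\Delta v\ge-K$ on $M$ and $\Delta v\le K$ on $U=\{v<1\}$, then
$$\max_Mv\le1+\Gamma K(1+3\Gamma K)^{n+1}.$$
\end{lemma}

\begin{proof}
The function $f=(1-v)_+^3$ is of class $C^2$, has maximum $1$, and vanishes outside $U$. Moreover $\Delta f\ge-3(1-v)_+^2\Delta v\ge-3K\mathbf 1_U$. So (\ref{green}) gives
$$1\le\mu(U)+3\Gamma K\mu(U)^{1/(n+1)}\le(1+3\Gamma K)\,\mu(U)^{1/(n+1)}.$$
Next apply (\ref{green}) to $v$, with $M$ in place of $U$. For $S=\max_Mv$ we get
$$(S-1)\,\mu(U)\le\int_M(S-v)\,d\mu\le\Gamma K.$$
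The two inequalities together give the stated bound.
\end{proof}

The second lemma, an observation from \cite{W1,W2}, shows that $|\phi_t|$ is at most the oscillation of $\phi_t$.

\begin{lemma}\label{zero}
At every time, $\min_M\phi_t\le0\le\max_M\phi_t$.
\end{lemma}

\begin{proof}
Let $I(t)=\sum_{k=0}^n\int_M\phi\,\chi^k\wedge\chi_0^{n-k}$. Integrate by parts and use $\frac{\sqrt{-1}}2\partial\dbar\phi=\chi-\chi_0$ to get a telescoping sum:
$$I'=\sum_{k=0}^n\int_M\dot\phi\,\big((k+1)\chi^k\wedge\chi_0^{n-k}-k\chi^{k-1}\wedge\chi_0^{n-k+1}\big)
=(n+1)\int_M\dot\phi\,\chi^n.$$
By (\ref{mean}), $I(t)=I(0)=0$. So $\phi_t$ has integral zero against a positive volume form.
\end{proof}

Now let $t\le T<T_{\max}$ and $v=\phi_t-\min_M\phi_t$. We have $\Delta v=\Lambda_\omega\chi-\Lambda_\omega\chi_0$. By Theorem \ref{C2} and the positivity of $\chi$, Lemma \ref{osc} applies to $v$ with
$$K=C_1e^{A(\min_M\phi_t-m_T)},\qquad C_1=nCe^A+\max_M\Lambda_\omega\chi_0.$$
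Also $|\phi_t|\le\max_Mv$ by Lemma \ref{zero}. First choose $t$ with $\min_M\phi_t=m_T$. Then $K=C_1$, and we obtain $m_T\ge-C_2$. For any other $t\le T$ we have $\min_M\phi_t\le0$, and so $K\le C_1e^{AC_2}$. This bounds $|\phi_t|$ independently of $t$ and $T$.
\end{proof}

\section{Proof of the Main Theorem}

By (\ref{lower}) and Theorems \ref{C2} and \ref{C0},
\begin{equation}\label{uniform}
|\phi|\le C_3,\qquad C_3^{-1}\omega\le\chi\le C_3\omega\qquad\text{on }M\times[0,T_{\max}).
\end{equation}
The higher order estimates are now standard. We use the parabolic form of the Evans--Krylov theorem (\cite[Chapters 5 and 6]{K}; see also \cite{Wa}):

\medskip
\noindent
{\it Let $P_r=B_r\times(-r^2,0]\subset\mathbb R^d\times\mathbb R$, and let $u$ be a smooth solution on $P_r$ of
$$\partial_tu=\inf_Y\big(a_Y^{pq}(x)\,\partial_p\partial_qu+f_Y(x)\big).$$
Suppose that $(a_Y^{pq})\ge N^{-1}\mathrm{Id}$, and that $\sup|u|$ and the $C^2$ norms of all $a_Y^{pq}$ and $f_Y$ are at most $N$. Then $u$ is bounded in $C^{2+\alpha,1+\alpha/2}(P_{r/2})$, where $\alpha\in(0,1)$ and the bound depend only on $d$, $r$ and $N$.}
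\medskip

Cover $M$ by finitely many small coordinate balls. By (\ref{uniform}), the matrix $X=((\chi_0)_{i\bar j}+\partial_i\partial_{\bar j}\phi)$ stays in a compact set $\mathcal K$ of positive definite Hermitian matrices. Expanding $(X^{-1}-Y^{-1})X(X^{-1}-Y^{-1})\ge0$, which is an equality for $Y=X$, gives
$$\dot\phi=1-\tr(X^{-1}g)=\min_{Y\in\mathcal K}\big(\tr(Y^{-1}gY^{-1}X)+1-2\tr(Y^{-1}g)\big).$$
This has the required form, and we apply the theorem on cylinders of a fixed small size. The interior Schauder estimates for the differentiated equation then bound $\phi_t$ in every $C^k(M)$, uniformly in $t<T_{\max}$. If $T_{\max}$ were finite, these bounds and (\ref{lower}) would allow us to continue the flow past it. So $T_{\max}=\infty$.

For convergence we combine an identity of Chen \cite{C2} with the Poincar\'e inequality, in the manner of Cao \cite{Ca}. The Harnack inequality used in \cite{W1} is not needed. Let $w=\dot\phi$ and $E(t)=\int_Mw^2\chi^n$, and let $\nabla$ be the Levi-Civita connection of $\chi$. Since $\omega$ is closed, $\nabla_kg_{i\bar j}=\nabla_ig_{k\bar j}$, and so
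$$\nabla_kh^{k\bar l}=\chi^{i\bar l}\partial_i(\Lambda_\chi\omega)=-\chi^{i\bar l}w_i.$$
Integration by parts now gives
$$E'=\int_M\big(2w\,h^{k\bar l}w_{k\bar l}+w^2\chi^{k\bar l}w_{k\bar l}\big)\chi^n
=-2\int_Mh^{k\bar l}w_kw_{\bar l}\,\chi^n,$$
because the two terms $\pm2w\chi^{k\bar l}w_kw_{\bar l}$ cancel. Put $\underline w=\int_Mw\,d\mu$. By (\ref{mean}), (\ref{uniform}) and the Poincar\'e inequality for $\omega$,
$$E\le\int_M(w-\underline w)^2\chi^n\le C_4\int_M|\partial w|_\omega^2\,d\mu\le-C_5E'.$$
Hence $E$ decays exponentially, and so does $\|\dot\phi\|_{L^2(\mu)}$. It follows that $\phi_t$ has a limit $\phi_\infty$ in $L^2(\mu)$. By the $C^k$ bounds and the Arzel\`a--Ascoli theorem, $\phi_\infty$ is smooth and $\phi_t\to\phi_\infty$ in $C^\infty$. The form $\chi_{\phi_\infty}$ is K\"ahler by (\ref{lower}), and it is critical because $\dot\phi\to0$. This proves the Main Theorem. \qed

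\bigskip
\noindent
{\bf Remark.} In our normalization, the condition of Song and Weinkove \cite{SW} is that some K\"ahler form $\chi'\in[\chi_0]$ satisfy
$$\chi'^{\,n-1}-(n-1)\,\omega\wedge\chi'^{\,n-2}>0.$$
Equivalently, on every complex tangent hyperplane the trace of $\omega$ with respect to $\chi'$ is less than $1$. A positive definite matrix $P$ has $(P^{-1})_{ii}\ge1/P_{ii}$, so $\sum_{i\ge2}1/\chi'_{i\bar i}<1$ in every $\omega$-unitary frame. By compactness there is an $\epsilon>0$ such that $\chi'>\epsilon\omega$ and $\sum_{i\ge2}(\chi'_{i\bar i}-\epsilon)^{-1}\le1-\epsilon$ in all such frames.

Take $\chi'$ as the reference form in place of $\chi_0$, and start the flow at any K\"ahler potential, adding a constant so that $I(0)=0$. The right side of (\ref{square}) becomes $\epsilon-2/\lambda_1$. The rest of the proof is unchanged, except that the constants also depend on $\chi'$ and the initial potential. This recovers the convergence theorem of \cite{SW}.

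\end{document}
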